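\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\J}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\V}{\mathbf V}
\newcommand{\ga}{\mathfrak a}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\del}{\partial}
\newcommand{\db}{\overline\partial}
\newcommand{\Zs}{Z_{\rm sing}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\vol}{vol}

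\title{Triply Periodic Monopoles in Several Variables\\ and Difference Modules on Powers of Elliptic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Kobayashi--Hitchin correspondence for twisted triply periodic monopoles in $n$ variables, together with a Bogomolov--Gieseker inequality. The singularities are of Dirac type along an arrangement of subtori, with no normal crossing assumption. The case $n=1$ is a theorem of Mochizuki. We deduce an analogue of Corlette's theorem: for a non-torsion shift on an elliptic curve $T$, semisimple difference modules on $T^n$ are equivalent to monopoles whose singularities are in a normalized position. No condition on poles or Chern classes is needed.
\end{abstract}

\section{Introduction}

Mochizuki \cite{M1} showed that singular monopoles on a flat $3$-torus correspond to polystable mini-holomorphic bundles, and to polystable parabolic difference modules on an elliptic curve. That is a theory in one variable. In this paper we extend it to any number of variables. The components of the singular set can then meet in complicated ways, and a second characteristic number appears. We also show that, for a non-torsion shift, every difference module has a parabolic structure for which both characteristic numbers vanish.

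\subsection{Triply periodic monopoles in several variables}

Let $\M$ be the quotient of the Euclidean space $Y=\R^3\otimes\R^n=\R^n_t\times\C^n_w$ by any lattice. A \emph{flat} is a translate of a subtorus of $\M$ with Lie algebra $\R^3\otimes\ker\ell$, where $\ell\ne0$ is a linear form on $\R^n$. Let $Z=\bigcup Z_j$ be any finite union of distinct flats, and put $d_Z=\min\{1,\operatorname{dist}(\cdot,Z)\}$.

The torus $X=(\R/\Z)^n_\theta\times\M$, with $z_i=\theta_i+\ii t_i$, has the hyperk\"ahler structure
\[
\omega_1=\tfrac{\ii}{2}\sum(dz_i\,d\bar z_i+dw_i\,d\bar w_i),\qquad
\omega_2+\ii\,\omega_3=\sum dz_i\,dw_i .
\]
Let $I_1,I_2,I_3$ be the complex structures; by default we use $I_1$. All objects on $X$ are assumed invariant under translation in $\theta$. We identify subsets of $\M$ with their preimages in $X$.

Fix a closed real $2$-form $B$ on $\M$. Let $(E,h,\nabla)$ be a Hermitian bundle with a unitary connection on $\M\setminus Z$, and let $\phi_1,\dots,\phi_n$ be anti-Hermitian endomorphisms. Put $\widetilde\nabla=\nabla+\sum\phi_i\,d\theta_i$. The tuple is a \emph{$B$-twisted monopole} if $\widetilde\nabla^2-\ii B$ has type $(1,1)$ for each of $I_1,I_2,I_3$. It has \emph{Dirac type singularity} if $|\phi_i|_h=O(d_Z^{-1})$ for all $i$. Morphisms are $\widetilde\nabla$-parallel bundle maps.

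For $n=1$ the equation is $\nabla^2=*\nabla\phi+\ii B$. For general $n$ and $B=0$ it is the generalized monopole equation of \cite{CGV}; see also \cite{FZ}.

\subsection{Mini-holomorphic bundles with Dirac type singularity}

A \emph{$B$-twisted mini-holomorphic bundle} is a bundle $E$ on $\M\setminus Z$ with a $\db$-operator on its pull back to $X\setminus Z$ such that $\db_E^2=\ii B^{0,2}$. Locally $B=dA$ with $A$ real, and $\db_E-\ii A^{0,1}$ is integrable. We always make this replacement in local arguments. The transition matrices between local holomorphic frames are then holomorphic in $w$ and locally constant in $t$. We say that $E$ has \emph{Dirac type singularity} if the scattering maps across $Z$ are meromorphic (Definition~\ref{df:dirac}). A \emph{subsheaf} of $E$ means an invariant saturated coherent subsheaf.

\subsubsection{Characteristic numbers and stability}

A class $c\in H^k(\M\setminus Z)$ has a Lefschetz dual $\gamma_c\in H_{3n-k}(\M,Z)$. For a closed form $\psi$ on $\M$ whose pull back to each $Z_j$ is zero, put $\langle c,\psi\rangle=\int_{\gamma_c}\psi$. For such a form on $X$, we first integrate over $\theta$. Signs are fixed so that $\langle c,\psi\rangle=\int c\wedge\psi$ if $\psi$ vanishes near $Z$. Put $\ch^B(E)=e^{B/2\pi}\ch(E)$ and
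\[
\Psi=*\bigl(\tfrac12\omega_1^2-\tfrac14\omega_2^2-\tfrac14\omega_3^2\bigr),\qquad
\deg E=\langle \ch_1^B(E),*\omega_1\rangle,\qquad
\kappa(E)=\langle \ch_2^B(E),\Psi\rangle .
\]
These numbers are defined by Lemma~\ref{lem:forms}. For $n=1$ and $B=0$, the degree is that of Kontsevich and Soibelman (see \cite[Section 4]{M1}).

The degree of a subsheaf is the degree of its determinant. We call $E$ \emph{stable} if every subsheaf $0\neq E'\ne E$ has smaller slope $\deg/\rank$ than $E$. A direct sum of stable bundles of equal slope is \emph{polystable}.

\subsubsection{Kobayashi--Hitchin correspondence}

\begin{Theorem}[Section~\ref{sec:proofA}]\label{thm:A}
Taking the $(0,1)$-part of $\widetilde\nabla$ is an equivalence between the following categories:
\begin{itemize}
\item $B$-twisted monopoles with Dirac type singularity on $(\M;Z)$;
\item polystable $B$-twisted mini-holomorphic bundles $E$ with Dirac type singularity on $(\M;Z)$ such that $\deg E=\kappa(E)=0$.
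\end{itemize}
Moreover, $\kappa(E)\le0$ for every polystable $E$ of degree $0$ with Dirac type singularity.
\end{Theorem}

For $n=1$ we have $\Psi=0$, and this is the main theorem of \cite{M1}. (An arbitrary twist reduces to a closed one by \cite[Section 2.3]{M1}.) Related correspondences on other $3$-manifolds are due to Charbonneau--Hurtubise \cite{CH}, Biswas--Hurtubise \cite{BiH} and Yoshino \cite{Yo}. Baraglia--Hekmati \cite{BaH} treat foliations of any dimension without singularities. For $Z=\varnothing$ and $B=0$, the theorem is essentially that of Uhlenbeck--Yau \cite{UY} combined with Verbitsky's criterion for hyperholomorphic bundles \cite{Ve}, which suggests the use of $\Psi$. We know of no earlier correspondence with $n\geq2$ and $Z\neq\varnothing$.

The curvature is not $L^2$ in general. The main analytic point is that a Chern--Weil formula for $\kappa$ holds nevertheless (Proposition~\ref{prop:CW}).

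\subsection{Difference modules on powers of an elliptic curve}\label{sec:introdiff}

\subsubsection{Parabolic difference modules}

Now let $B=0$ and $\M=(\R^3/\Gamma)^n$. Choose a basis of $\Gamma\subset\R\times\C$ with $w$-components $\alpha_1,\alpha_2,\ga$ such that $T=\C/(\Z\alpha_1+\Z\alpha_2)$ is an elliptic curve. Let $\sigma$ be the linear function on $\R^3$ with values $0,0,1$ on this basis. We may assume $\del_t\sigma>0$. Then
\[
\M=(\R^n_\sigma\times T^n)/\Z^n,\qquad k\cdot(\sigma,a)=(\sigma+k,a+k\ga).
\]
For a primitive $\ell\colon\Z^n\to\Z$ and $c\in T$, put $D_{\ell,c}=\{a\in T^n\mid \ell(a)=c\}$. The preimage of $Z$ is a locally finite union of products $\{\ell(\sigma)=b\}\times D_{\ell,c}$. We call the first factor a \emph{wall}, and say that the divisor $D_{\ell,c}$ is \emph{attached} to it.

A \emph{difference module} is a finite dimensional vector space $\V$ over the function field $\C(T^n)$ with a semilinear action of $\Z^n$. A \emph{parabolic structure} along $Z$ is a family $V_*$ of locally free $\cO_{T^n}$-lattices $V_\sigma\subset\V$, for $\sigma$ off the walls, such that:
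\begin{itemize}
\item[(P1)] $k\cdot V_\sigma=V_{\sigma+k}$ for $k\in\Z^n$;
\item[(P2)] $V_\sigma=V_{\sigma'}$ outside the divisors attached to the walls separating $\sigma$ and $\sigma'$.
\end{itemize}
For $I\subset\{1,\dots,n\}$ let $T^I\subset T^n$ be the coordinate subtorus, and put
\[
\ch_k(V_*)=\sum_{|I|=k}\int_{[0,1]^n}\bigl(\ch_k(V_\sigma)\cdot T^I\bigr)\,d\sigma\qquad(k=1,2).
\]
Stability and polystability are defined using the slope $\ch_1/\rank$ and the submodules $\V'\subset\V$ with the lattices $\V'\cap V_\sigma$.

\subsubsection{Equivalences}

\begin{Theorem}[Section~\ref{sec:parabolic}]\label{thm:B}
Monopoles with Dirac type singularity on $(\M;Z)$ are equivalent to polystable parabolic difference modules along $Z$ with $\ch_1=\ch_2=0$.
\end{Theorem}

The condition on $\ch_2$ cannot be dropped: the exterior product of rank one objects in one variable, of degrees $d$ and $-d$, has $\ch_1=0$ and $\ch_2=-d^2$. However, both conditions become automatic if the walls are placed correctly.

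Suppose that $\ga\in T$ is not torsion. Fix a homomorphism of abstract groups $\lambda\colon T\to\R$ with $\lambda(\ga)=1$. We call $Z$ \emph{$\lambda$-normalized} if a divisor $D_{\ell,c}$ is attached at most to the wall $\{\ell(\sigma)=\lambda(c)\}$. A monopole is \emph{$\lambda$-normalized} if it has Dirac type singularity along some such $Z$. Here we identify an object with its restriction to the complement of a larger $Z$.

\begin{Theorem}[Sections~\ref{sec:canonical} and \ref{sec:vanishing}]\label{thm:C}
If $\ga$ is not torsion, then $\lambda$-normalized monopoles are equivalent to semisimple difference modules over $\C(T^n)$.
\end{Theorem}

This is the analogue of the correspondence between semisimple flat bundles and tame pure imaginary harmonic bundles, due to Corlette, Jost--Zuo and Mochizuki \cite{Co,JZ,M3}. The idea of a non-abelian Hodge theory for difference modules is due to Kontsevich and Soibelman (see \cite[Section 1]{M1}). For $n\ge2$, the hypothesis on $\ga$ is necessary (Remark~\ref{rem:torsion}).

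\section{Preliminary}

The letters $c$ and $N$ in estimates denote constants which may change. We write $\Delta$ for the sum of the second derivatives in orthonormal coordinates, and $\Lambda$ for contraction with $\omega_1$. For a ball $\Omega$, its concentric dilates are $2\Omega$, $3\Omega$, etc.

\subsection{Hermitian metrics}

Let $E$ be a $B$-twisted mini-holomorphic bundle. A metric $h$ has a Chern connection $\widetilde\nabla_h$. Put $F(h)=\ii\,\widetilde\nabla_h^2+B$, which is a Hermitian $(1,1)$-form, and $K(h)=\Lambda F(h)$.

Let $h'=hg$ with $g=e^s$, and let $\del$ denote the $(1,0)$-part of $\widetilde\nabla_h$. Using an orthonormal eigenbasis of $s$ with eigenvalues $s_a$, put
\[
Q_f(s)=\ii\sum_{a,b}f(s_b-s_a)\,(\del s)_{ab}\wedge\overline{(\del s)_{ab}},\qquad
f_m(x)=\frac{e^{mx}-1}{x}.
\]
The functions $f_m$ are positive and increasing in $m>0$. The identity $F(h')-F(h)=\ii\,\db(g^{-1}\del g)$ gives the following standard formulas (see \cite[Sections 3 and 5]{Si}):
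\begin{gather}
\Tr\bigl(s(F(h')-F(h))\bigr)=Q_{f_1}(s)-\tfrac{\ii}{2}\del\db|s|^2,\label{eq:1}\\
\tfrac12\Delta\log\Tr g\ge-|K(h)|_h-|K(h')|_{h'},\label{eq:2}\\
\tfrac12\Delta\Tr g=|g^{-1/2}\del g|^2\quad\text{if }K(h)=K(h')=0.\label{eq:3}
\end{gather}
We also have $\frac{d}{d\tau}\Tr F(he^{\tau s})^2=-2\ii\,\del\db\Tr(sF(he^{\tau s}))$. Integrating it with \eqref{eq:1}, we get
\begin{equation}\label{eq:BC}
\Tr F(h')^2-\Tr F(h)^2=-2\ii\,\del\db R,\qquad R=\Tr(sF(h))+Q_f(s),
\end{equation}
where $0<f=\int_0^1f_\tau\,d\tau\le f_1$.

Let $r_j$ be the distance to $Z_j$. Put $\chi_\epsilon=\prod_j\chi(r_j/\epsilon)$, where $\chi\colon\R\to[0,1]$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$.

\begin{Lemma}\label{lem:remove}
Let $U\subset\M$ be open and $u\in L^4_{\rm loc}(U)$. Suppose that $\Delta u=f\in L^1_{\rm loc}(U\setminus Z)$ on $U\setminus Z$, and that $\min\{f,0\}\in L^1_{\rm loc}(U)$. Then $f\in L^1_{\rm loc}(U)$ and $\Delta u=f$ on $U$.
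\end{Lemma}

\begin{proof}
Since $Z$ has codimension $3$, the first and second derivatives of $\chi_\epsilon$ tend to $0$ in $L^{4/3}$. Hence $\int f\chi_\epsilon\zeta\to\int u\Delta\zeta$ for any test function $\zeta\geq0$. Apply Fatou's lemma and then dominated convergence.
\end{proof}

\begin{Lemma}\label{lem:compare}
Let $\Omega$ be a ball of radius $\rho$. Suppose that $K(h)=K(h')=0$ on $3\Omega\setminus Z$ and $|s|\in L^4(3\Omega)$. Let $L-1$ be the mean of $|s|$ on $3\Omega$.
\begin{enumerate}
\item[(i)] $\sup_{2\Omega}|s|\le cL$ and $\int_\Omega\Lambda Q_{f_1}(s)\le c\rho^{3n-2}L^2$, where $c$ depends only on $n$ and $\rank E$.
\item[(ii)] The restriction of $|\del g|^2$ to $\Omega$ is integrable and has bounded Newton potential.
\item[(iii)] If $v$ is a constant vector field on $X$, tangent to $Z$ in $3\Omega$, with $\iota_vF(h)=0$, then $\widetilde\nabla_{h,v}s$ is bounded on $\Omega$.
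\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{eq:2} and Lemma~\ref{lem:remove}, the functions $\log\Tr g^{\pm1}$ are subharmonic on $3\Omega$. The mean value inequality bounds $s$. By Lemma~\ref{lem:remove} again, the identities $\frac14\Delta|s|^2=\Lambda Q_{f_1}(s)$ and \eqref{eq:3} hold across $Z$. Testing the first against a cutoff function completes (i). The Riesz decomposition of the bounded subharmonic function $\Tr g$ gives (ii).

In (iii), parallel transport along $v$ preserves $h$ and the holomorphic structure. Thus the translate $g_\epsilon$ of $g$ by $\epsilon v$ satisfies $K(hg_\epsilon)=0$. The function $\Tr(g^{-1}g_\epsilon+g_\epsilon^{-1}g)-2\rank E$ is subharmonic and comparable to $|g_\epsilon-g|^2$. Its integral over a neighbourhood of $\overline\Omega$ is $O(\epsilon^2)$, because $\del g\in L^2_{\rm loc}$. Hence it is $O(\epsilon^2)$ on $\Omega$.
\end{proof}

Away from $Z$ we may take $h$ flat. The proof then bounds the first derivatives of $h'$ in terms of $\sup|s|$. By elliptic regularity, a sequence of solutions of $K=0$ which is locally bounded from above and below has a subsequence converging in $C^\infty_{\rm loc}$.

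\begin{Lemma}\label{lem:dirichlet}
Let $\Omega\subset\M\setminus Z$ be a compact domain with non-empty smooth boundary. Every metric of $E_{|\del\Omega}$ extends to a metric $h$ on $\Omega$ with $K(h)=0$.
\end{Lemma}

\begin{proof}
For $B=0$, existence and uniqueness on the preimage of $\Omega$ in $X$ is Donaldson's theorem \cite[Theorem 1]{Do}. Uniqueness implies invariance in $\theta$.

In general, apply this to the untwisted bundle $\End E$ with the induced boundary metric, and let $k$ be the solution. By uniqueness, $\det k$ is the standard metric of the trivial bundle $\det\End E$. The multiplication $m$ of $\End E$ is a holomorphic tensor. So $|m|_k^2$ is subharmonic, and is at most its boundary value $(\rank E)^3$.

For a metric induced from $E$, the three contractions of $m\otimes\overline m$ to endomorphisms of $\End E$ are scalar. Thus $m$ is a critical point of the norm on its $SL(\End E)$-orbit. By Kempf--Ness \cite{KN}, critical points are minima, and the minima form one orbit of the special unitary group. Hence, in each fibre, $k$ differs from an induced metric by an algebra automorphism. Such an automorphism is inner, so $k$ is induced by a metric $h$ of $E$, unique up to a positive function. Then $K(h)$ is scalar, and we correct $h$ by solving a scalar Dirichlet problem.
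\end{proof}

\subsection{Dirac type singularity and moderate metrics}

A \emph{chart} at $p\in\M$ is a product of small balls $U=U_t\times U_w$, in coordinates centred at $p$, which meets only the flats through $p$. These are $Z_j=\{t^j=w^j=0\}$, where $t^j=\ell_j(t)$, $w^j=\ell_j(w)$ and $|\ell_j|=1$. The hyperplanes $\{t^j=0\}$ are distinct and divide $U_t$ into chambers. For a chamber $C$, let $\varepsilon_j(C)$ be the sign of $t^j$ on $C$, and put
\[
b_{j,C}=r_j+\varepsilon_j(C)t^j,\qquad b_C=\prod_jb_{j,C},\qquad U_C=\{b_C>0\}.
\]
On $\overline C\times U_w$ we have $b_{j,C}\ge r_j$, so the $U_C$ cover $U\setminus Z$. The projection $U_C\to U_w$ has convex fibres and a constant section. Hence $E$ has a holomorphic frame $e_C$ on $U_C$. We have $e_{C'}=e_C\,g_{CC'}(w)$, where $g_{CC'}$ is holomorphic and invertible outside the hyperplanes $\{w^j=0\}$ with $j$ separating $C$ and $C'$. For a metric $h$, let $H_C$ be the Gram matrix of $e_C$.

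\begin{Definition}\label{df:dirac}
$E$ has \emph{Dirac type singularity} if all the $g_{CC'}$ are meromorphic on $U_w$, in every chart. A metric is \emph{moderate} if, locally in every chart, $|H_C^{\pm1}|\le c\,d_Z^{-N}$ on $(\overline C\times U_w)\setminus Z$ for all $C$.
\end{Definition}

For $p'\in U$, the frames $e_C$ with $t(p')\in\overline C$ serve as frames for a chart at $p'$. So these conditions do not depend on the choices. From now on, bundles have Dirac type singularity unless we say otherwise.

On $\overline{C'}\times U_w$ we have $b_{j,C}\le|w^j|$ if $j$ separates $C$ and $C'$. Also $b_C\le c\,d_Z$. Hence a moderate metric satisfies, locally in $U$,
\begin{equation}\label{eq:moderate}
|H_C^{\pm1}|\le c\,b_C^{-N}\quad\text{on }U_C.
\end{equation}
Conversely, \eqref{eq:moderate} implies that $h$ is moderate.

The function $\log b_{j,C}$ is harmonic. Suppose that near $Z_j$ there are holomorphic frames $e^\pm$ on $\{r_j\pm t^j>0\}$ with $e^-_a=(w^j)^{k_a}e^+_a$. The \emph{model metric} $h^\circ$ with weights $k_a$ makes these frames orthogonal, with $|e_a^\pm|^2=(r_j\pm t^j)^{\mp k_a}$. It is a sum of Dirac monopoles in the variables $(t^j,w^j)$. In particular, $K(h^\circ)=0$ and $|F(h^\circ)|\le c\,r_j^{-2}$.

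\begin{Proposition}\label{prop:local}
Near every point of $\M$, the bundle $E$ has a moderate metric with $K=0$.
\end{Proposition}

\begin{proof}
The open sets $\{b_{j,C}>r_j/2\text{ for all }j\}$ cover $U\setminus Z$. On the intersection of those for $C$ and $C'$, we have $|w^j|\ge r_j/2$ for separating $j$. Patch the metrics making the $e_C$ orthonormal by a subordinate partition of unity. This gives a moderate metric $h_*$.

Let $\Omega\Subset U$ be a ball, and exhaust $\Omega\setminus Z$ by compact smooth domains $\Omega_i$. Solve $K(h_i)=0$ with $h_i=h_*$ on $\del\Omega_i$. Let $N$ be the exponent in \eqref{eq:moderate} for $h_*$. For the Gram matrices of $h_i$, the functions
\[
\log\Tr H_C^{\pm1}+(N+1)\log b_C
\]
are subharmonic on $\Omega_i\cap U_C$ by \eqref{eq:2}. They tend to $-\infty$ along $\Omega_i\setminus U_C$, because $h_i$ and $h_*$ are mutually bounded on $\Omega_i$. On $\del\Omega_i$ they are bounded above independently of $i$. By the maximum principle, the $h_i$ satisfy \eqref{eq:moderate} uniformly, with exponent $N+1$. A subsequence converges to the desired metric.
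\end{proof}

\subsection{Forms vanishing along $Z$}

Put $z^j=\ell_j(z)$. The orthogonal decomposition $\R^n=(\ker\ell_j)^\perp\oplus\ker\ell_j$ grades forms on $X$ by their \emph{normal degree}, the number of factors $dz^j,d\bar z^j,dw^j,d\bar w^j$. Write $\alpha_{[k]}$ for the part of normal degree $k$. Let $\mathcal I_j$ be the ideal of smooth forms which, near $Z_j$, are generated by these four differentials and by $t^j,w^j,\bar w^j$. Put $\J=\bigcap_j\mathcal I_j^2$. It is preserved by $\del$ and $\db$. Any $\alpha\in\J$ pulls back to zero on $Z_j$, and satisfies
\begin{equation}\label{eq:J}
\alpha_{[0]}=O(r_j^2),\qquad\alpha_{[1]}=O(r_j).
\end{equation}
For a $(1,1)$-form $\beta$, put $\beta^+=\frac12(\beta-I_2\beta)$. A metric $h$ defines a monopole if and only if $F(h)^+=0$, and then $K(h)=0$.

\begin{Lemma}\label{lem:forms}
\begin{enumerate}
\item[(i)] $*\omega_1$ and $\Psi$ lie in $\J$.
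\item[(ii)] $\Tr F(h)^2\wedge\Psi=\bigl(|K(h)|^2-2|F(h)^+|^2\bigr)\vol_X$.
\item[(iii)] A closed form $\alpha\in\J$ equals $\alpha'+d\eta$, where $\alpha'$ vanishes near $Z$ and $\eta\in\J$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) We have $\omega_a=\omega_{a[2]}+\omega_{a[0]}$, and $\omega_{a[2]}^2$ is independent of $a$. So all terms of $\omega_1$ and $*\Psi$ have normal degree at most $2$. All terms of $*\omega_1$ and $\Psi$ therefore have normal degree at least $2$.

(ii) For a real $2$-form $\beta$, the Hodge--Riemann relations give $(\beta^2,\frac12\omega_a^2)=(\beta,\omega_a)^2-(\beta,I_a\beta)$. If $I_1\beta=\beta$, then $I_2\beta=I_3\beta$ and $\beta\perp\omega_2,\omega_3$. Hence $\beta^2\wedge\Psi=((\Lambda\beta)^2-2|\beta^+|^2)\vol_X$. Apply this to the components of $F(h)$ in an orthonormal basis of Hermitian matrices.

(iii) Take a finite partition of unity $\zeta_a$ subordinate to charts with centres $p_a$. Put $\Phi_\tau(x)=x+\tau\sum\zeta_a(x)(p_a-x)$, acting trivially on $\theta$. Near $Z_j$ it multiplies $(t^j,w^j)$ by $1-\tau$. So $\alpha'=\Phi_1^*\alpha$ vanishes near $Z$, and the homotopy operator of $\Phi$ preserves each $\mathcal I_j^2$.
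\end{proof}

\section{Monopoles and mini-holomorphic bundles}

\subsection{The analytic expression of the degree}

\begin{Lemma}\label{lem:rank1}
A twisted bundle $\mathcal L$ of rank one has a moderate metric $h_{\mathcal L}$ with $K(h_{\mathcal L})$ constant. It satisfies $\int F(h_{\mathcal L})\wedge\alpha=2\pi\langle\ch_1^B(\mathcal L),\alpha\rangle$ for closed $\alpha\in\J$ of degree $4n-2$. In particular, $\int K(h_{\mathcal L})=2\pi\deg\mathcal L$.
\end{Lemma}

\begin{proof}
In a chart, fix $C_0$ and choose signs so that all $\varepsilon_j(C_0)=1$. The order of $g_{C_0C}$ along $w^j=0$ depends only on $\varepsilon_j(C)$. After multiplying the frames by units, $e_C=e_{C_0}\prod_{\varepsilon_j(C)=-1}(w^j)^{k_j}$. Then $|e_{C_0}|^2=\prod_j(r_j+t^j)^{-k_j}$ defines a moderate metric with $K=0$. Its curvature is a sum of model curvatures $F_j$.

By Lemma~\ref{lem:remove}, two such metrics differ by a smooth positive factor. We patch them and solve a Poisson equation on $\M$ to obtain $h_{\mathcal L}$. Locally, $F(h_{\mathcal L})-\sum F_j$ is smooth and closed. For $\eta\in\J$ supported in a chart, $\int d\chi(r_j/\epsilon)\wedge F_j\wedge\eta$ involves only $\eta_{[1]}$, and so is $O(\epsilon)$. Hence $\int F(h_{\mathcal L})\wedge d\eta=0$ for all $\eta\in\J$. Now use Lemma~\ref{lem:forms}(iii).
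\end{proof}

Let $E'\subset E$ be a subsheaf of rank $k$. On $U_C$ it is pulled back from a saturated subsheaf of a trivial bundle on $U_w$. Thus the $kB$-twisted line bundle $\mathcal L=\det E'$ has a frame on $U_C$ whose image under $\iota\colon\mathcal L\to\bigwedge^kE$ is a holomorphic vector $v_C(w)\not\equiv0$. The ratios of these frames are meromorphic, so $\mathcal L$ has Dirac type singularity.

\begin{Lemma}\label{lem:degree}
Let $h$ be a moderate metric with $|K(h)|\in L^1$, and let $\Pi$ be the orthogonal projection onto $E'$. Then $2\pi\deg E'=\int\bigl(\Tr(\Pi K(h))-|\db\Pi|^2\bigr)$.
\end{Lemma}

\begin{proof}
Put $u=\log|\iota|^2$, using $h$ and $h_{\mathcal L}$. Since $\iota$ vanishes only in complex codimension at least $2$, the Gauss--Codazzi and Poincar\'e--Lelong formulas give
\[
K(h_{\mathcal L})-\tfrac12\Delta u=\Tr(\Pi K(h))-|\db\Pi|^2
\]
as distributions on $\M\setminus Z$. On $\overline C\times U_w$ we have $u=\log|v_C|^2+O(1+|\log d_Z|)$, so $u\in L^4$. By Lemma~\ref{lem:remove} the identity holds on $\M$, and we integrate it.
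\end{proof}

\subsection{Hermitian--Einstein metrics}

\begin{Proposition}\label{prop:HE}
$E$ has a moderate metric with $K=0$ if and only if it is polystable of degree $0$. A holomorphic map between bundles with such metrics is parallel.
\end{Proposition}

\subsubsection{Polystability and uniqueness}

Suppose that $h$ is moderate and $K(h)=0$. By Lemma~\ref{lem:degree}, $\deg E=0$ and $\deg E'\le0$. If equality holds, $\Pi$ is holomorphic, and $E'$ is an orthogonal direct summand. Induction on the rank gives polystability.

A holomorphic map $f$ between two such bundles has holomorphic matrices in the frames $e_C$. Hence $\log(1+|f|^2)=O(1+|\log d_Z|)$. This function is subharmonic off $Z$, so it is constant by Lemma~\ref{lem:remove}. As $\frac12\Delta|f|^2=|\del f|^2$, the map $f$ is parallel.

\subsubsection{Construction of the metric}

We may assume that $E$ is stable of degree $0$. Patch finitely many local metrics $h_a$ from Proposition~\ref{prop:local} to $h_0=\sum\zeta_ah_a$, using a smooth partition of unity on $\M$. Write $h_b=h_ag_{ab}$. By Lemma~\ref{lem:compare}, $g_{ab}^{\pm1}$ is locally bounded across $Z$. Since $\Lambda\db\del g_{ab}=\Lambda(\db g_{ab}\,g_{ab}^{-1}\del g_{ab})$, we have locally $|K(h_0)|\le c(1+\sum_b|\del g_{ab}|^2)$. Thus $|K(h_0)|$ is integrable and has bounded Green potential on $\M$.

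Rescale $h_0$ so that $\det h_0=h_{\det E}$. The factor is bounded from above and below, and $K(h_0)$ is replaced by its trace-free part.

We now follow the argument of Uhlenbeck--Yau and Simpson \cite{UY,Si}, with an exhaustion as in \cite{M2}. Fix $p_0\notin Z$, and exhaust $\M\setminus(Z\cup\{p_0\})$ by compact smooth domains $\Omega_i$. By Lemma~\ref{lem:dirichlet}, solve $K(h_0e^{s_i})=0$ with $s_i=0$ on $\del\Omega_i$, and extend $s_i$ by zero. Then $\Tr s_i=0$. The function $\log(\Tr e^{s_i}/\rank E)$ is non-negative and vanishes outside $\Omega_i$. By \eqref{eq:2}, its Laplacian is at least $-2|K(h_0)|$ on all of $\M$. Green's formula gives
\begin{equation}\label{eq:sup}
m_i:=\sup|s_i|\le c+c\|s_i\|_{L^1}.
\end{equation}
If a subsequence of $m_i$ is bounded, we obtain a limit $h$ with $K(h)=0$ which is mutually bounded with $h_0$. By \eqref{eq:2} and the maximum principle, it agrees on a small punctured ball at $p_0$ with the Dirichlet solution having the same boundary value. So it extends over $p_0$, and we are done.

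Suppose that $m_i\to\infty$, and put $u_i=s_i/m_i$. Integrating \eqref{eq:1} over $\Omega_i$, we get
\[
\int\Lambda Q_{f_{m_i}}(u_i)+\int\Tr(u_iK(h_0))=0 .
\]
Thus $\del u_i$ is bounded in $L^2$. A subsequence converges to some $u$ almost everywhere and weakly in $W^{1,2}_{\rm loc}(\M\setminus Z)$. We have $\Tr u=0$, and $u\neq0$ by \eqref{eq:sup}. By lower semicontinuity, $\int\Lambda Q_{f_m}(u)+\int\Tr(uK(h_0))\le0$ for every $m$.

As $m\to\infty$, $f_m(x)$ increases to $1/|x|$ for $x<0$ and to $\infty$ for $x\geq0$. In terms of the eigenvalues $\mu_a$ of $u$, it follows that $(\del u)_{ab}=0$ whenever $\mu_a\le\mu_b$, and
\begin{equation}\label{eq:limit}
\int\sum_{\mu_a>\mu_b}\frac{|(\del u)_{ab}|^2}{\mu_a-\mu_b}+\int\Tr(uK(h_0))\le0.
\end{equation}
In particular, all $\Tr u^k$ are constant. So the distinct eigenvalues $\nu_1<\dots<\nu_l$ are constant, and $l\geq2$. The projection $\Pi_k$ onto the eigenspaces for $\nu_1,\dots,\nu_k$ satisfies $(1-\Pi_k)\db\Pi_k=0$. By the local regularity theorem of \cite{UY}, a $W^{1,2}_{\rm loc}$ orthogonal projection with this property is the projection onto a saturated coherent subsheaf $E_k$.

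Since $u=\nu_l-\sum_{k<l}(\nu_{k+1}-\nu_k)\Pi_k$, Lemma~\ref{lem:degree} turns \eqref{eq:limit} into $\sum_{k<l}(\nu_{k+1}-\nu_k)\deg E_k\ge0$. This contradicts stability, and Proposition~\ref{prop:HE} is proved.\qed

\subsection{The Chern--Weil formula for the second Chern character}

Let $h$ be a moderate metric with $K(h)=0$, and put $\Theta=\Tr F(h)^2$.

\begin{Proposition}\label{prop:CW}
Let $\alpha\in\J$ be a closed $(4n-4)$-form with $\Theta\wedge\alpha\le0$ pointwise. Then
\[
\int_{X\setminus Z}\Theta\wedge\alpha=8\pi^2\langle\ch_2^B(E),\alpha\rangle .
\]
\end{Proposition}

We compare $h$ with model metrics outside a set of codimension $5$. The resulting estimates lose only logarithmic factors, so they can be summed.

\subsubsection{Comparison with model metrics}

\begin{Lemma}\label{lem:smith}
Let $g$ be a meromorphic matrix germ at $0\in\C^n$ which is holomorphic and invertible off $w_1=0$. There are a holomorphic germ $q(w_2,\dots,w_n)\not\equiv0$, integers $k_a$, and invertible matrices $P_\pm$ over $\cO[1/q]$ such that $g=P_+\operatorname{diag}(w_1^{k_a})P_-$.
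\end{Lemma}

\begin{proof}
Let $\mathbb K$ be the field of meromorphic germs in $w_2,\dots,w_n$. Take a Smith form $g=P\,G\,P'$ over $\mathbb K[[w_1]]$, with $G=\operatorname{diag}(w_1^{k_a})$ and $\det P=1$. Write $P$ as a product of elementary matrices, and truncate their entries at a high order in $w_1$. The product $P_+$ has determinant $1$ and entries in $\cO[1/q]$ for some $q$. The matrix $P_-=G^{-1}P_+^{-1}g$ is invertible over $\mathbb K[[w_1]]$, so its entries lie in $\cO[1/q]$. Its determinant is a unit, because $\det g$ is a unit times a power of $w_1$.
\end{proof}

At each $p\in\M$, apply this to all $g_{CC'}$ for which $C$ and $C'$ are separated by a single $j$. Choose charts $U''\Subset U'\Subset U$ at $p$ such that the factorizations hold on $U$, and cover $\M$ by finitely many $U''$. Put $\Zs=\bigcup_{j\ne k}Z_j\cap Z_k$. Let $S$ be the union of $\Zs$ and the finitely many sets $Z_j\cap\{q=0\}\cap\overline{U'}$. Write $\mathcal N_\rho$ for the $\rho$-neighbourhood. For small $\rho\le\delta$,
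\begin{equation}\label{eq:volume}
\vol\mathcal N_\rho(S)\le c\rho^5,\qquad
\vol\bigl(\mathcal N_\rho(S)\cap\mathcal N_\delta(\Zs)\bigr)\le c\rho^5\delta .
\end{equation}
Indeed, $\Zs$ has codimension $6$, and the $\rho$-neighbourhood of a complex hypersurface has locally volume $O(\rho^2)$. For the second bound, note that $q$ does not involve $t$, whereas on $\mathcal N_\delta(\Zs)$ we have $|t^k|<\delta$ for some $k\ne j$.

Take a Whitney cover of $\M\setminus S$ by balls $\Omega_\nu$ of bounded overlap, with radii $\rho_\nu$ comparable to a small multiple of $\min\{1,\operatorname{dist}(\cdot,S)\}$. If $10\Omega_\nu$ meets $Z$, replace $\Omega_\nu$ by an $11$ times larger ball centred on $Z$ which contains it. We can thus arrange the following. Each $10\Omega_\nu$ lies in some $U'$ and avoids $S$. Either it avoids $Z$, or it is centred on a flat $Z_j$ and meets no other flat. Let $\zeta_\nu$ be a subordinate partition of unity with $|\nabla^k\zeta_\nu|\le c_k\rho_\nu^{-k}$. Put $L_\nu=1+|\log\rho_\nu|$.

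\begin{Lemma}\label{lem:model}
On $3\Omega_\nu$ we have $h=h^\circ e^s$, where $h^\circ$ is flat or is a model metric with weights in a fixed finite set. Moreover $|s|\in L^4$, and the mean of $|s|$ is at most $cL_\nu$, with $c$ independent of $\nu$.
\end{Lemma}

\begin{proof}
Let $x$ be the centre. If $10\Omega_\nu$ avoids $Z$, choose $C$ with $t(x)\in\overline C$. The functions $b_{k,C}$ are $2$-Lipschitz and at least $10\rho_\nu$ at $x$, so they exceed $\rho_\nu$ on $3\Omega_\nu$. Let $h^\circ$ make $e_C$ orthonormal, and use \eqref{eq:moderate}.

If $x\in Z_j$, choose chambers $C_\pm$ separated only by $j$ whose closures contain $t(x)$. As before, $b_{k,C_\pm}\ge\rho_\nu$ on $3\Omega_\nu$ for $k\ne j$. By the \L ojasiewicz inequality, $|q|\ge c\rho_\nu^N$ there. Thus Lemma~\ref{lem:smith} gives frames $e^\pm$ as in the definition of a model metric, and the matrices relating them to $e_{C_\pm}$ are $O(\rho_\nu^{-N})$ together with their inverses. By \eqref{eq:moderate}, $|s|\le c(L_\nu+|\log r_j|)$.
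\end{proof}

\subsubsection{Local principal values}

Put $\|\alpha\|_\rho=\sum_{k\le2}\rho^k\sup|\nabla^k\alpha|$.

\begin{Lemma}\label{lem:pv}
For any $(4n-4)$-form $\alpha\in\J$ with compact support in $\Omega_\nu$, the limit $\cT(\alpha)=\lim_{\epsilon\to0}\int\chi_\epsilon\Theta\wedge\alpha$ exists, and
\begin{equation}\label{eq:pv}
|\cT(\alpha)|\le c\,\rho_\nu^{3n-4}L_\nu^2\,\|\alpha\|_{\rho_\nu}
\end{equation}
with $c$ independent of $\nu$. If $\eta\in\J$ has compact support in $\Omega_\nu$, then $\cT(d\eta)=0$.
\end{Lemma}

\begin{proof}
By \eqref{eq:BC}, $\Theta=\Theta^\circ-2\ii\,\del\db R$ with $\Theta^\circ=\Tr F(h^\circ)^2$ and $R=\Tr(sF(h^\circ))+Q_f(s)$. A positive $(1,1)$-form is bounded by its trace. So Lemmas~\ref{lem:compare}(i) and~\ref{lem:model} give
\[
\int_{\Omega_\nu}|R|\le c\rho_\nu^{3n-2}L_\nu^2 .
\]
If $h^\circ$ is flat, the lemma follows by integration by parts. Otherwise, $\Theta^\circ$ has normal degree $4$ and is $O(r_j^{-4})$. By \eqref{eq:J}, $|\Theta^\circ\wedge\alpha|\le c\,r_j^{-2}\rho_\nu^{-2}\|\alpha\|_{\rho_\nu}$, which is integrable. We claim that
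\begin{equation}\label{eq:T}
\cT(\alpha)=\int\Theta^\circ\wedge\alpha-2\ii\int R\wedge\del\db\alpha .
\end{equation}
We must show that $\int R\wedge\beta_\epsilon\to0$, where $\beta_\epsilon=\del\db(\chi_\epsilon\alpha)-\chi_\epsilon\del\db\alpha$. In this step constants may depend on $\nu$. The form $\beta_\epsilon$ has degree $4n-2$, so its normal degrees are $k=2,3,4$. It is supported in $\{\epsilon\le r_j\le2\epsilon\}$. By \eqref{eq:J} for $\alpha$, $\del\alpha$ and $\db\alpha$, we have $\beta_{\epsilon[k]}=O(\epsilon^{2-k})$. By Lemma~\ref{lem:compare}, $\del s\in L^2$ and $(\del s)_{[0]}$ is bounded. Hence
\[
R_{[2]}\in L^1,\qquad R_{[1]}\in L^2,\qquad R_{[0]}\in L^\infty .
\]
The three contributions to $\int R\wedge\beta_\epsilon$ are therefore $o(1)$, $O(\epsilon^{1/2})$ and $O(\epsilon)$. This proves \eqref{eq:T}, and \eqref{eq:pv} follows. The last assertion follows from \eqref{eq:T}, since $\del\db d\eta=0$ and $d(\chi_\epsilon\Theta^\circ)=0$.
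\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:CW}}

For any $(4n-4)$-form $\alpha\in\J$, define $\cT(\alpha)=\sum_\nu\cT(\zeta_\nu\alpha)$. Group the balls by dyadic values of $\rho_\nu$, and use \eqref{eq:volume} and \eqref{eq:pv}. We find that the sum converges absolutely, and that for small $\delta$
\begin{equation}\label{eq:small}
|\cT(\alpha)|\le
\begin{cases}
c\,\delta\,(\log\delta)^2\|\alpha\|_\delta&\text{if }\operatorname{supp}\alpha\subset\mathcal N_{2\delta}(S),\\
c\,\delta^2(\log\delta)^2\|\alpha\|_\delta&\text{if }\operatorname{supp}\alpha\subset\mathcal N_{2\delta}(\Zs).
\end{cases}
\end{equation}
We claim that $\cT(d\eta)=0$ for all $\eta\in\J$. If $\eta$ vanishes near $S$, this follows from Lemma~\ref{lem:pv}, applied to the finitely many non-zero $\zeta_\nu\eta$.

Next suppose that $\eta$ vanishes near $\Zs$. We may assume that its support is small and meets only one flat $Z_j$. Write $\eta=\sum_m\eta^{(m)}+O(r_j)$, where $\eta^{(m)}$ has coefficients independent of $(t^j,w^j)$ and contains exactly $m$ of the factors $dt^j,dw^j,d\bar w^j$. Since $\eta\in\mathcal I_j^2$, we have $\eta^{(0)}=0$. Let $\xi$ be the Euler vector field in $(t^j,w^j)$. Then $\iota_\xi\eta^{(m)}\in\mathcal I_j^2$ and $d\iota_\xi\eta^{(m)}=m\eta^{(m)}+O(r_j)$. Subtract from $\eta$ the differential of a cutoff of $\sum\iota_\xi\eta^{(m)}/m$. This does not change $d\eta$, and now $\eta=O(r_j)$.

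Let $\psi_\delta$ equal $1$ near $S$, with support in $\mathcal N_{2\delta}(S)$ and $k$-th derivatives $O(\delta^{-k})$. Then $\|d(\psi_\delta\eta)\|_\delta\le c$. By the first case and \eqref{eq:small}, $\cT(d\eta)=\cT(d(\psi_\delta\eta))\to0$.

For general $\eta$, take such a cutoff $\psi_\delta$ for $\Zs$. Then $\|d(\psi_\delta\eta)\|_\delta\le c/\delta$. By the second case and \eqref{eq:small}, $\cT(d\eta)=\cT(d(\psi_\delta\eta))\to0$. This proves the claim.

Now let $\alpha$ be as in the proposition, and write $\alpha=\alpha'+d\eta$ by Lemma~\ref{lem:forms}(iii). Then $\cT(\alpha)=\int\Theta\wedge\alpha'=8\pi^2\langle\ch_2^B(E),\alpha\rangle$. Since $\Theta\wedge\alpha$ has a sign, Fatou's lemma shows that it is integrable, and $\cT(\alpha)=\int\Theta\wedge\alpha$.\qed

\subsection{Proof of Theorem~\ref{thm:A}}\label{sec:proofA}

\begin{Lemma}\label{lem:higgs}
A monopole on $\M\setminus Z$ has Dirac type singularity if and only if its mini-holomorphic bundle has Dirac type singularity and its metric is moderate.
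\end{Lemma}

\begin{proof}
Suppose that $|\phi_i|=O(d_Z^{-1})$. We argue as in \cite{MY}. In a chart, fix a small $v\in C$. For $x=(t,w)\in(\overline C\times U_w)\setminus Z$ near the centre, consider the path $(t+\tau v,w)$, $0\le\tau\le1$. Along it $d_Z\ge c(d_Z(x)+\tau)$, and its end point lies in a fixed compact subset of $U_C$. A holomorphic section $e$ satisfies $\nabla_{t_i}e=\ii\,\phi_ie$. Hence $|\del_\tau\log|e|_h|\le c/(d_Z(x)+\tau)$, and $|H_C^{\pm1}(x)|\le c\,d_Z(x)^{-N}$. At $t=0$ this holds for all chambers, so $|g_{CC'}|\le c\prod|w^j|^{-N}$. Thus $g_{CC'}$ is meromorphic.

For the converse, fix a unit vector $v$ with all $\ell_j(v)\ne0$, and put $\phi_v=\sum v_i\phi_i$. Fix a small $\delta>0$. For $x$ near the centre of a chart, consider the $3$-ball $\Sigma_x=\{x+y\otimes v\mid y\in\R^3,\ |y|\le\delta\}$. Its boundary stays in a fixed compact subset of $\M\setminus Z$. It meets each flat $Z_j$ of the chart in one point $y_j$, with $|y_j|=r_j(x)/|\ell_j(v)|$. On $\Sigma_x\setminus Z$, the pair $(\nabla,\phi_v)$ satisfies the ordinary Bogomolny equation, so $|\phi_v|$ is subharmonic.

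For almost all $x$, the ball $\Sigma_x$ avoids $S$, by \eqref{eq:volume}. Then $h$ is mutually bounded with a model metric near $y_j$, by Lemmas~\ref{lem:model} and~\ref{lem:compare}. We use the following consequence of \cite[Theorem 3 and Proposition 1]{MY}: an ordinary monopole which is mutually bounded with a model metric at $y_j$ has a Dirac type singularity there, and $|y-y_j||\phi|$ has a limit depending only on the weights. Our weights lie in a finite set. Hence, for a constant $c$ independent of $x$, the subharmonic function $|\phi_v|-c\sum_j|y-y_j|^{-1}$ tends to $-\infty$ at each $y_j$. The maximum principle gives $|\phi_v(x)|\le c'/d_Z(x)$. By continuity this holds for all $x\notin Z$ near the centre. Such vectors $v$ span $\R^n$.
\end{proof}

Let $E$ be polystable of degree $0$, and let $h$ be any moderate metric with $K(h)=0$. One exists by Proposition~\ref{prop:HE}. Lemma~\ref{lem:forms} and Proposition~\ref{prop:CW} give
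\begin{equation}\label{eq:energy}
\int|F(h)^+|^2=-4\pi^2\kappa(E).
\end{equation}
So $\kappa(E)\le0$. If $\kappa(E)=0$, then $h$ defines a monopole, which has Dirac type singularity by Lemma~\ref{lem:higgs}. Conversely, the bundle underlying a monopole with Dirac type singularity is polystable with $\deg=\kappa=0$, by Lemma~\ref{lem:higgs}, Proposition~\ref{prop:HE} and \eqref{eq:energy}. The functor is fully faithful by the last assertion of Proposition~\ref{prop:HE}.\qed

\section{Monopoles and difference modules}

In this section we use the setting of Section~\ref{sec:introdiff}.

\subsection{Comparison of characteristic numbers}\label{sec:parabolic}

Let $E$ be a mini-holomorphic bundle with Dirac type singularity. For $\sigma$ off the walls, let $V_\sigma$ be its restriction to $\{\sigma\}\times T^n$. Parallel transport in $\sigma$ identifies $V_\sigma$ with $V_{\sigma'}$ outside the divisors in (P2), and it is meromorphic. So the $V_\sigma$ have a common space $\V$ of rational sections, on which $\Z^n$ acts. We obtain a parabolic difference module.

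Conversely, let $V_*$ be given, and let $(\sigma,a)$ lie outside the preimage of $Z$. By (P2), the lattices $V_{\sigma'}$ with $\sigma'$ near $\sigma$ agree near $a$. They define a mini-holomorphic bundle with Dirac type singularity, which descends by (P1). The two constructions are mutually inverse, and subsheaves correspond to submodules.

\begin{Lemma}\label{lem:type}
Let $k=1$, or let $k=2$ and $E$ be polystable of degree $0$. Let $\psi$ be a closed $(3n-2k)$-form on $\M$ which pulls back to zero on each $Z_j$ and lies in the ideal $(dw_1,\dots,dw_n)^{n-k+1}$. Then $\langle\ch_k(E),\psi\rangle=\langle\ch_k(E),\overline\psi\rangle=0$.
\end{Lemma}

\begin{proof}
Both $dz_1\cdots dz_n$ and $\psi$ lie in each $\mathcal I_j$, so their product $\alpha$ lies in $\J$. Its integral over $\theta$ is $\pm\psi$. Its product with any $(k,k)$-form vanishes, by type. Apply Lemma~\ref{lem:rank1} to $\det E$ if $k=1$, and Propositions~\ref{prop:HE} and~\ref{prop:CW} if $k=2$. Finally, $\ch_k(E)$ is real.
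\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $k\le n$ be as in Lemma~\ref{lem:type}. Let $\psi_1$ and $\psi_2$ be the integrals of $*\omega_1$ and $\Psi$ over $\theta$. Decompose $\psi_k$ by the degrees in $d\sigma$, $dw$ and $d\bar w$. Each component pulls back to zero on every $Z_j$. If its degree in $d\sigma$ is less than $n$, then its degree in $dw$ or in $d\bar w$ exceeds $n-k$, and Lemma~\ref{lem:type} applies. The remaining part of $\psi_k$ is
\[
(\del_t\sigma)^{-n}\,d\sigma_1\cdots d\sigma_n\wedge\omega_{T^n}^{n-k}/(n-k)!,
\]
where $\omega_{T^n}$ is the K\"ahler form of $T^n$. A generic $\sigma$-slice of a piecewise linear cycle dual to $\ch_k(E)$ is dual to $\ch_k(V_\sigma)$. By Fubini's theorem,
\[
\langle\ch_k(E),\psi_k\rangle=(\del_t\sigma)^{-n}\vol(T)^{n-k}\ch_k(V_*).
\]
The case $k=1$, applied also to determinants of subsheaves, identifies the degrees and the stability conditions. The case $k=2$ then identifies the conditions $\kappa=0$ and $\ch_2=0$. Now apply Theorem~\ref{thm:A}.
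\end{proof}

\subsection{The normalized parabolic structure}\label{sec:canonical}

From now on $\ga$ is not torsion, and $\lambda$ is fixed.

\begin{Lemma}\label{lem:free}
If $Z$ is $\lambda$-normalized, then any coherent lattices $V_\sigma\subset\V$ satisfying {\rm(P1)} and {\rm(P2)} are locally free.
\end{Lemma}

\begin{proof}
Suppose that $V_\sigma$ is not free at $a$. The walls with an attached divisor through $a$ all contain $\lambda(a)\in\R^n$. So there is a non-empty open convex cone $C$ such that none of them separates $\sigma$ from $\sigma+k$ for $k\in C\cap\Z^n$. By (P2) and (P1), $V_\sigma$ is not free at $a-k\ga$ for all these $k$. The Zariski closure of $(C\cap\Z^n)\ga$ is a closed subsemigroup of $T^n$, hence a subgroup. It contains $(\Z\ga)^n$, so it equals $T^n$. This contradicts generic freeness.
\end{proof}

The next statement is an elliptic matrix version of the Ore--Sato theorem. Compare Sabbah \cite{Sa} for additive difference equations.

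\begin{Proposition}\label{prop:canonical}
Every difference module has a parabolic structure along some $\lambda$-normalized $Z$. It is unique up to enlarging $Z$, and it is preserved by all morphisms.
\end{Proposition}

\begin{proof}
Choose any locally free lattice $V^0\subset\V$. For a prime divisor $D\subset T^n$, let $V^0_D$ be its stalk at the generic point of $D$. For $k\in\Z^n$ put $f_D(k)=k\cdot V^0_{D-k\ga}$, which is a lattice at $D$. There is a finite set $\mathcal D$ of prime divisors such that $f_D$ takes the same value at $k$ and at all neighbours of $k$ in $\Z^n$, unless $D-k\ga\in\mathcal D$. These exceptional $k$ form finitely many cosets of the stabilizer $G_D\subset\Z^n$ of $D$. Since $\ga$ is not torsion, $\rank G_D<n$.

If $\rank G_D\le n-2$, any two points far from $G_D$ are joined by a lattice path avoiding the exceptional cosets. So $f_D$ has a constant value $V_D$ far from $G_D$.

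If $\rank G_D=n-1$, then $G_D$ has finite index in $\ker\ell$ for a primitive $\ell$. By Zariski density, $D$ is invariant under $\ker(\ell\colon T^n\to T)$, so $D=D_{\ell,c}$ for some $c$. In this case $f_D$ has constant values $V_D^\pm$ for $\pm\ell(k)\gg0$.

Define $(V_\sigma)_D=V_D$ in the first case. In the second case, define $(V_\sigma)_D=V^\pm_D$ when $\pm(\ell(\sigma)-\lambda(c))>0$. If the orbit of $D$ avoids $\mathcal D$, then $f_D$ is constant, and we put $(V_\sigma)_D=V^0_D$ for all $\sigma$. So only finitely many orbits of walls occur. They define a $\lambda$-normalized $Z$.

Since $\lambda(\ga)=1$, we have $k\cdot(V_\sigma)_{D-k\ga}=(V_{\sigma+k})_D$. For fixed $\sigma$ and $k$ far from $G_D$, the right side is $f_D(k)$. Hence $(V_\sigma)_D=V^0_D$ for all but finitely many $D$. The stalks therefore define coherent reflexive lattices $V_\sigma$ satisfying (P1) and (P2). They are locally free by Lemma~\ref{lem:free}.

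A morphism of difference modules respects any chosen lattices $V^0$ at all but finitely many $D$. So it respects $V_D$ and $V_D^\pm$. In particular, the construction is independent of $V^0$. Finally, if $V'_*$ is any parabolic structure along a $\lambda$-normalized set, take $V^0=V'_{\sigma_0}$. Then $f_D(k)=(V'_{\sigma_0+k})_D$, and (P2) shows that the construction returns $V'_*$.
\end{proof}

\subsection{Vanishing of the characteristic numbers}\label{sec:vanishing}

\begin{Proposition}\label{prop:vanish}
If $Z$ is $\lambda$-normalized, every parabolic difference module along $Z$ has $\ch_1=\ch_2=0$.
\end{Proposition}

\begin{proof}
\emph{Reduction of $\ch_k=0$ to the case $n=k$.}
Consider the term $I=\{1,\dots,k\}$, and write $\sigma=(\sigma',\sigma'')$ accordingly. Put
\[
\varphi(\sigma'')=\int_{[0,1]^k}\bigl(\ch_k(V_{\sigma',\sigma''})\cdot T^I\bigr)\,d\sigma'.
\]
This function is continuous on the open set where $\R^k\times\{\sigma''\}$ is not contained in a wall. For a rational $\sigma''$ in that set, choose $a''\in T^{n-k}$ with $\lambda(a'')=\sigma''$. The restrictions of the $V_{\sigma',\sigma''}$ to $T^k\times\{a''\}$ form a parabolic difference module in $k$ variables. Its singular set is $\lambda$-normalized because $\lambda$ is additive, and its $\ch_k$ is $\varphi(\sigma'')$. So the case $n=k$ implies $\varphi=0$ almost everywhere.

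\emph{The case $n=k=1$.}
Fix $\sigma_0$ off the walls. For $P\in T$ with $\sigma_0<\lambda(P)<\sigma_0+1$, let $m_P$ be the jump of $\deg V_\sigma$ caused by $P$. Then $\det V_{\sigma_0+1}=\det V_{\sigma_0}(\sum m_PP)$ is the translate of $\det V_{\sigma_0}$ by $\ga$. By Abel's theorem, $\sum m_P=0$ and $\sum m_PP=(\deg V_{\sigma_0})\ga$ in $T$. Applying $\lambda$, we get
\[
\ch_1(V_*)=\deg V_{\sigma_0}+\sum m_P\bigl(\sigma_0+1-\lambda(P)\bigr)=0.
\]

\emph{The case $n=k=2$.}
By Lemma~\ref{lem:free}, a composition series of $\V$ induces filtrations of the $V_\sigma$ by subbundles. As $\ch_2$ is additive, we may assume that $\V$ is simple. The corresponding bundle $E$ is then stable of degree $0$.

The preimage of $Z_j$ in $Y=(\R^3)^2$ is the union of the affine spaces $\{\ell_j(x)=c\}$ with $c\in c_j+\Gamma$, where $\ell_j$ is now primitive integral. Let $W\subset\R^3$ be the $\Q$-span of $\Gamma$ and the $c_j$. Since $Z$ is $\lambda$-normalized, $\sigma=\lambda(w)$ on $W$. Hence \emph{$w\colon W\to\C$ is injective}.

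Let $\mu\colon W\to\C$ be $\Q$-linear. Call a smooth map $u\colon Y\to\C^2$ a \emph{$\mu$-map} if
\[
u(x+\gamma)=u(x)+\mu(\gamma)\quad(\gamma\in\Gamma^2),\qquad
\ell_j(u)=\mu(c_j)\ \text{ on }\{\ell_j(x)=c_j\}.
\]
Such maps exist, and can be taken real if $\mu$ is real. Indeed, a non-empty intersection of the above affine spaces contains a point $p\in W^2$, as one sees by applying a $\Q$-linear projection $\R^3\to W$. Locally we take $u=\mu(p)$, and we patch by a partition of unity on $\M$.

For a $\mu$-map $u$ and a $\mu'$-map $u'$, consider the closed form on $\M$
\[
\psi(u,u')=du_1\wedge du_2'+du_1'\wedge du_2 .
\]
It pulls back to zero on $Z_j$, where $du$ and $du'$ take values in the line $\ker\ell_j$. If $\mu'=0$, it equals $d(u_1'\,du_2-u_2'\,du_1)$, and this primitive also pulls back to zero on $Z_j$. Therefore
\[
\mathcal P(\mu,\mu')=\langle\ch_2(E),\psi(u,u')\rangle
\]
is a well defined symmetric $\C$-bilinear form on $\operatorname{Hom}_\Q(W,\C)$.

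The form $\mathcal P$ is defined over $\Q$. Indeed, let $\mu$ and $\mu'$ be $\Q$-valued. For a suitable integer $N$, the pair $(u,u')$ maps $\M$ to the torus $\R^4/N^{-1}\Z^4$, and each $Z_j$ into the subtorus $\ker\ell_j\times\ker\ell_j$. Thus $\mathcal P(\mu,\mu')$ is the period of a rational constant form on a rational homology class relative to these subtori. Such a class is represented by affine simplices with rational vertices, so the period is rational.

The coordinate map $w$ is a $w_{|W}$-map, and $\psi(u,w)$ lies in the ideal $(dw_1,dw_2)$. By Lemma~\ref{lem:type}, $\mathcal P(\mu,w)=0$ for all $\mu$. For $\Q$-valued $\mu$, the functional $\mathcal P(\mu,\cdot)$ is evaluation at an element of $W$. This element is killed by $w$, so it is zero. Hence $\mathcal P=0$. In particular,
\[
2\ch_2(V_*)=2\langle\ch_2(E),d\sigma_1\wedge d\sigma_2\rangle=\mathcal P(\sigma,\sigma)=0.\qedhere
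\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Proposition~\ref{prop:canonical}, difference modules are equivalent to parabolic difference modules along $\lambda$-normalized sets. By Lemma~\ref{lem:free} and Proposition~\ref{prop:vanish}, these objects and all their submodules have $\ch_1=\ch_2=0$. So stable means simple, and polystable means semisimple. Theorem~\ref{thm:B} completes the proof.
\end{proof}

\begin{Remark}\label{rem:torsion}
Let $n\ge2$, and suppose instead that $N\ga=0$ in $T$ for some $N\geq1$. Take a rational function $f$, invariant under translation by $N$-torsion points, whose divisor has a component $D$ not of the form $D_{\ell,c}$. On $\V=\C(T^n)e$, let the first generator of $\Z^n$ send $e$ to $fe$, and let the others fix $e$. For any parabolic structure, $(V_\sigma)_D$ is independent of $\sigma$ by (P2). By (P1) it is then invariant under multiplication by $f^{\pm N}$, which is impossible. Thus this simple module comes from no monopole with Dirac type singularity.
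\end{Remark}

\end{document}
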